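\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\qs}{q^\star}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title{Three particles on a chain:\\ asymptotic completeness by contour indentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
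We consider three quantum particles on $\Z$ with nearest-neighbour hopping, arbitrary masses and arbitrary real pair potentials of finite range. We prove that, for every total momentum, there is no singular continuous spectrum and the scattering is asymptotically complete. No smallness, genericity or integrability is assumed. To do so, we write a state as a double Fourier integral whose possible singularities are the Fermi curve and three families of straight lines. Contour indentation rules out the lines that miss or touch the curve. It also shows that a singular line crossing the curve forces a second one, whose relative velocity is at most half as large. Hence no line is singular. We conclude with two examples, one of which is three-magnon scattering in the XXZ chain with Ising couplings of any finite range.
\end{abstract}

\section{Introduction and motivation}

Scattering theory seeks to describe every state of a quantum system, at large times, in terms of bound fragments that move freely. When this is possible, the system is called \emph{asymptotically complete}. For non-relativistic particles in Euclidean space with short-range forces, completeness was established for three particles by Faddeev \cite{Fa} and Enss \cite{En}, and for any number of particles by Sigal and Soffer \cite{SS}; see also \cite{Gr,De}. The general proofs rely on the kinetic energy being quadratic, so that a collision does not change the velocity of the centre of mass of the colliding particles.

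On a lattice this property is lost. Bachmann, Dybalski and Naaijkens \cite[\S7.2]{BDN} record that, without quadratic dispersion, completeness is open beyond two-body scattering. Dybalski \cite{Dy} states the same problem for lattice systems, and an obstruction to the usual convexity method is explained in \cite{DG}. In one dimension there is a further difficulty. Waves do not spread between collisions, and a classical trajectory of three lattice particles can collide infinitely often (Example~\ref{ex:hub}).

The purpose of this article is to solve the three-body problem for discrete Schr\"odinger operators on $\Z$ with finite-range potentials.

Let us recall the closest earlier work. Two-magnon scattering in the Heisenberg model was treated by Graf and Schenker \cite{GS}. For more particles, explicit spectral decompositions are known in chains solvable by the Bethe ansatz \cite{BT,Gu}. The literature on three-particle lattice operators concentrates on the essential and discrete spectrum, see \cite{Ma,ALM} and the recent article \cite{La}. For non-quadratic dispersion in the continuum, there are Mourre estimates \cite{Ge}, results on charge transfer models \cite{Zi}, completeness at negative energies for three particles of which one is massless \cite{BS}, and the work of Soffer and Wu on three quasi-particles, reviewed in \cite[\S10]{So}. We know of no earlier proof of completeness for three particles on a chain outside the exactly solvable cases.

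Our method comes from diffraction theory. Assier, Shanin and Korolkov \cite{ASK} study double Fourier integrals whose singular sets meet the real plane along curves. They push the surface of integration into the complex domain, and call a point \emph{inactive} if the push can be chosen to produce decay while bypassing each singularity on its prescribed side. Only tangencies with the phase and crossings of the curves survive this test. The link with our problem is the following. If $H=H_0+V_1+V_2+V_3$ is the Hamiltonian at fixed total momentum and $(H-E)v=g$, then
\begin{equation}\label{eq:double}
v(y)=\frac1{(2\pi)^2}\iint\frac{\hat g(p)-\sum_j\widehat{V_jv}(p)}{\omega(p)-E}\,e^{ip\cdot y}\dd p .
\end{equation}
The denominator vanishes on the Fermi curve, while the $j$th term of the sum can only become singular along lines on which the momentum $p_j$ is constant. Unlike in \cite{ASK}, the numerator is unknown, and these lines could a priori be dense. We therefore use the indentation test to find out which lines can be singular. No theorem of \cite{ASK} is needed, only this idea.

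The key result is a locality principle: a line can be singular only because of another singular line through one of its crossings with the Fermi curve, and the second line has at most half the relative velocity of the first. Taking the smallest such velocity gives a contradiction. This yields an estimate at real energy, from which completeness follows.

Several other ingredients are borrowed. The equations for $V_jv$ are those of Faddeev \cite{Fa}. The view of three one-dimensional particles as a diffraction problem goes back to \cite{Mc}, see also \cite{BL}, and the tracking of singularities along broken rays is in the spirit of \cite{Va}. We also use Agmon's compactness argument \cite{Ag}, a norm of Agmon--H\"ormander type \cite{AH}, Kato smoothness \cite{Ka} and the wave operators of Deift and Simon \cite{DS}.

The article is organised as follows. Section~\ref{sec:op} introduces the operators and states the main theorem. Section~\ref{sec:ind} sets up the indentation, and Section~\ref{sec:lines} applies it to the three types of line. The estimate at real energy is derived in Section~\ref{sec:est}, and completeness in Section~\ref{sec:ac}. Section~\ref{sec:ex} contains two examples.

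\section{Operators under consideration}\label{sec:op}

\subsection{The Hamiltonian}

Particle indices are taken modulo $3$. Let $t_1,t_2,t_3>0$, and let $V_j:\Z\to\R$ be supported in $[-L,L]$. On $\ell^2(\Z^3)$ consider
\[
\mathsf H=\sum_{j}\frac{t_j}{2}\,(\mathsf S_j+\mathsf S_j^{-1})+\sum_jV_j(r_j),\qquad r_j=y_{j+1}-y_{j+2},
\]
where $\mathsf S_j$ shifts the position $y_j$ by one site. Up to an additive constant and conjugation by $(-1)^{y_1+y_2+y_3}$, this is the discrete Schr\"odinger operator with masses $1/t_j$.

Fix the total momentum $K$, and write wave functions as $e^{iK(y_1+y_2+y_3)/3}u(y)$, with $u$ defined on $\Lambda=\Z^3/\Z(1,1,1)$. The Fourier transform $\hat u(p)=\sum_yu(y)e^{-ip\cdot y}$ lives on the two-dimensional torus $\{p\in\T^3:p_1+p_2+p_3=0\}$. The fibre of $\mathsf H$ is the operator $H=H_0+V_1+V_2+V_3$ on $\ell^2(\Lambda)$, where $H_0$ multiplies $\hat u$ by
\[
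\omega(p)=\sum_jt_j\cos(p_j+K/3).
\]
We put $H_j=H_0+V_j$ and $\jap y=(1+r_1^2+r_2^2+r_3^2)^{1/2}$. The set $|r_j|\le L$ is called the $j$th \emph{strip}. Two different strips have finitely many sites in common. The relative velocities
\begin{equation}\label{eq:w}
w_j=\frac{\partial\omega}{\partial p_{j+1}}-\frac{\partial\omega}{\partial p_{j+2}}\qquad\text{satisfy}\qquad w_1+w_2+w_3=0 .
\end{equation}

When working with the $j$th strip we use the coordinates
\[
(m,n)=(-r_{j+1},r_j),\qquad (q,k)=(p_j,p_{j+1}),\qquad p\cdot y=qm+kn .
\]
The other two strips are then $|m|\le L$ and $|m-n|\le L$. We write $u(q,n)=\sum_mu(m,n)e^{-iqm}$. In these coordinates
\[
\omega=\varepsilon(q)+\tau(q)\cos(k-\vartheta(q)),\qquad w_j=\partial_k\omega=-\tau\sin(k-\vartheta),
\]
where $\varepsilon=t_j\cos(q+K/3)$ and $\tau e^{-i\vartheta}=t_{j+1}e^{iK/3}+t_{j+2}e^{i(q-K/3)}$, with $\tau\ge0$. The function $\tau$ takes each value at most twice, and $\tau$ and $\vartheta$ are locally analytic where $\tau\ne0$.

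\subsection{Two-body operators and thresholds}

The operator $H_j$ is the direct integral over $q$ of Jacobi matrices $h_j(q)$ acting in the variable $n$. We recall some standard facts about them \cite[Ch.~10]{Te}. If $\tau(q)\neq0$, the spectrum of $h_j(q)$ consists of the purely absolutely continuous \emph{band} $[\varepsilon-\tau,\varepsilon+\tau]$ and of simple eigenvalues outside it, which depend analytically on $q$.

Write an energy $z$ as $\varepsilon+\tau\cos\kappa$. Let $e^{i\vartheta n}\varphi_\pm(n)$ be the solutions of $(h_j(q)-z)\psi=0$ with $\varphi_\pm(n)=e^{\pm i\kappa n}$ for $\pm n\ge L$, and let $\mathcal W$ be their suitably normalised Wronskian. These quantities are analytic in $(q,\kappa)$. Whenever $\mathcal W\ne0$, the kernel
\begin{equation}\label{eq:green}
G(q;n,n')=\mathcal W^{-1}e^{i\vartheta(n-n')}\varphi_-(\min(n,n'))\,\varphi_+(\max(n,n'))
\end{equation}
is a left inverse of $h_j(q)-z$ on finitely supported sequences. For real $q$ it is the resolvent kernel if $\im\kappa>0$, and $\mathcal W\neq0$ if $z$ is in the interior of the band.

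\begin{definition}
A real number $E$ is a \emph{threshold} if, for some $j$, it is
\begin{itemize}
\item[(a)] a critical value of $\omega$;
\item[(b)] an eigenvalue of $h_j(q)$ at a point where $\tau(q)=0$;
\item[(c)] a stationary value of an eigenvalue branch of $h_j(q)$; or
\item[(d)] a band edge of $h_j(q)$ at a point where $\tau(q)\ne0$ and $\mathcal W=0$, provided that $V_j\neq0$.
\end{itemize}
\end{definition}

\begin{lemma}
The set $\mathcal T$ of thresholds is countable.
\end{lemma}

\begin{proof}
The sets (a) and (b) are finite, and (c) is countable by analyticity. At the upper band edge, $\varphi_-$ equals $1$ on the left and solves $\varphi(n+1)-2\varphi(n)+\varphi(n-1)=-2\tau^{-1}V_j(n)\varphi(n)$. The Wronskian vanishes if and only if the slope of $\varphi_-$ on the right does. If $n_1<\dots<n_s$ is the support of $V_j$, this slope is a polynomial in $\tau^{-1}$ with leading coefficient $\prod(-2V_j(n_a))\prod(n_{a+1}-n_a)\neq0$. Hence it vanishes for finitely many $q$. The lower edge is treated by multiplying by $(-1)^n$.
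\end{proof}

Let $Z_j^g(E)$ be the set of $q$ for which $E$ is a band edge of $h_j(q)$, let $Z_j^b(E)$ be the set for which it is an eigenvalue, and put $Z_j(E)=Z_j^g(E)\cup Z_j^b(E)$. The set $\{(q,E):q\in Z_j(E)\}$ is closed.

Let $E\notin\mathcal T$. The \emph{Fermi curve} $\Sigma=\{\omega=E\}$ is smooth, possibly empty, and can be parametrised by $s$ with
\begin{equation}\label{eq:flow}
\mathrm dp_j/\mathrm ds=w_j,\qquad j=1,2,3.
\end{equation}
At most one $w_j$ vanishes at any point of $\Sigma$. The line $p_j=q$ misses $\Sigma$ if $E$ is outside the band. It touches $\Sigma$ if $q\in Z_j^g$, and then $\tau\ne0$ and $(E-\varepsilon)/\tau$ has a non-zero derivative, by (a) and (b). Otherwise it crosses $\Sigma$ at the two points $p^\pm(q)=(q,\vartheta\pm\kappa)$, $0<\kappa<\pi$, where the relative velocities are opposite:
\begin{equation}\label{eq:lambda}
|w_j(p^+)|=|w_j(p^-)|=\lambda_j(q):=\sqrt{\tau^2-(E-\varepsilon)^2}.
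\end{equation}
By (d), there are no eigenvalues near $E$ when $q$ is near $Z_j^g$. Together with (b) and (c), this shows that $Z_j(E)$ is finite.

\subsection{Wave operators and the main theorem}

Let $\mathcal B_0=\ell^2(\Lambda)$. For $j=1,2,3$, let $\mathcal B_j$ consist of those $\phi$ in the absolutely continuous subspace of $H_j$ for which $\phi(q,\cdot)$ is, for almost every $q$, a combination of eigenvectors of $h_j(q)$. Such a state describes a bound pair and a free particle. The wave operators
\[
\Omega_a^\pm\phi=\lim_{t\to\pm\infty}e^{itH}e^{-itH_a}\phi,\qquad \phi\in\mathcal B_a,\quad a=0,1,2,3,
\]
exist by Cook's method. Indeed, it is enough to take smooth wave packets supported where $w_1w_2w_3\neq0$, or on an eigenvalue branch with non-zero derivative. For these, $\|(H-H_a)e^{-itH_a}\phi\|$ decays rapidly by non-stationary phase. Packets of different channels separate in space, so the $\Omega_a^+$ are isometries with mutually orthogonal ranges in $\mathcal H_{\rm ac}(H)$. The same holds for the $\Omega_a^-$.

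\begin{theorem}\label{th:main}
For all $t_j>0$, all real finitely supported $V_j$ and every $K$, the operator $H$ has no singular continuous spectrum, and
\[
\mathcal H_{\rm ac}(H)=\bigoplus_{a=0}^3\Ran\Omega_a^+=\bigoplus_{a=0}^3\Ran\Omega_a^- .
\]
\end{theorem}

\section{Indentation and tame sequences}\label{sec:ind}

Throughout Sections~\ref{sec:ind}--\ref{sec:est}, an energy $E\notin\mathcal T$ is fixed, and constants may depend on it.

\subsection{Indentation}

For $F(q)=\sum_mF(m)e^{-iqm}$, let $\Pi^+F$ and $\Pi^-F$ be the parts of the sum with $m>0$ and $m\le0$ respectively. The next lemma is the form of the test of \cite{ASK} that we need: if the contour can be pushed to one side, then one half-line receives no contribution.

\begin{lemma}\label{lem:indent}
Let $D$ be a small disc centred on the real axis and $\theta\in C_c^\infty(D\cap\R)$. Let $F$ be holomorphic in $D\cap\{\pm\im q>0\}$, with $|F|\le|\im q|^{-N}$ there. Then $\Pi^\pm(\theta F(\cdot\pm i0))$ is smooth, and each of its derivatives is bounded by a constant independent of $F$.
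\end{lemma}

\begin{proof}
Take an extension $\tilde\theta\in C_c^\infty(D)$ of $\theta$ with $|\bar\partial\tilde\theta|\le C_b|\im q|^b$ for all $b$. Push the contour to the side $\pm\im q>0$. For $\pm m\geq0$, Stokes' theorem gives
\[
\Big|\int\theta(q)F(q\pm i0)e^{iqm}\dd q\Big|\le C_b'\int_0^1\eta^{b-N}e^{-|m|\eta}\dd\eta=O\big((1+|m|)^{N-b-1}\big),
\]
and $b>N$ is arbitrary.
\end{proof}

\subsection{Two norms}

Sources will be measured by
\[
\|g\|_*=\sum_{j}\sum_{a\in\Z}\|\one_{r_j=a}\,g\|_{\ell^2}.
\]
For functions on the $j$th strip, let $d(q)$ be the distance to $Z_j^g$ (with $d=1$ if this set is empty), and let $\beta$ be a smooth function on $\T$ whose zero set is $Z_j^b$. Define
\[
\|F\|_{Y}=\|F\|_{H^{-1}(\T)}+\|\beta\,d^{-1/4}F\|_{L^2(\T)} .
\]
If $f$ is supported in the strip, we put $\|f\|_Y=\sum_{|n|\le L}\|f(\cdot,n)\|_Y$. The dependence of $Y$ on $j$ is left implicit. Locally away from $Z_j$, this is just the $L^2$ norm. Note that $|f(y)|\le C\jap y\|f\|_Y$.

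For smooth $\theta$, the commutator $[\Pi^\pm,\theta]$ maps $H^{-1}$ continuously into $C^\infty$. Moreover, $\Pi^\pm$ is bounded on $L^2(d^{-1/2}\mathrm dq)$, because $d^{-1/2}$ is a Muckenhoupt $A_2$ weight \cite{HMW}. Hence $\Pi^\pm$ and multiplication by smooth functions are bounded on $Y$.

\begin{lemma}\label{lem:free}
Let $f$ and $g$ be rapidly decreasing, with $f$ supported in the $j$th strip, and let $R_0$ be the Fourier multiplier $(\omega-E-i0)^{-1}$. Then
\begin{align}
\|\hat g\|_{L^2(\Sigma,\mathrm ds)}&\le C\|g\|_*,&\|\hat f\|_{L^2(\Sigma,\mathrm ds)}&\le C\|f\|_Y,\label{eq:trace}\\
|R_0g(y)|&\le C\|g\|_*,&|R_0f(y)|&\le C\jap y\|f\|_Y.\label{eq:free}
\end{align}
\end{lemma}

\begin{proof}
Use a partition of unity on the torus such that, on each piece, either $\omega\ne E$ or some $w_l\neq0$. Pieces of the first kind are harmless. For a piece $\chi$ of the second kind, use the coordinates of the $l$th strip. Then $q$ parametrises $\Sigma$ there, and $\int\chi e^{ikn}(\omega-E-i0)^{-1}\mathrm dk$ is bounded uniformly in $q$ and $n$. Plancherel's theorem in $m$, followed by summation over $n$, gives both bounds for $g$.

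On $\Sigma$ we have $\mathrm ds=|\mathrm dq|/\lambda_j$ with $\lambda_j\asymp d^{1/2}$, and $|\beta|$ is bounded below. This gives \eqref{eq:trace} for $f$. Finally, compute $R_0f$ by integrating in $k$ first. The resulting free one-dimensional Green function is bounded by $|\tau^2-(E-\varepsilon)^2|^{-1/2}\le Cd^{-1/2}$. Away from $Z_j^b$ we use the Cauchy--Schwarz inequality and $d^{-1/4}\in L^2$. Near $Z_j^b$, the Green function multiplied by $e^{iqm}$ has $H^1$ norm $O(\jap y)$, and we pair it with $f\in H^{-1}$.
\end{proof}

\subsection{Tame sequences}

\begin{definition}
A sequence of functions of $q$ is \emph{tame} if it is the sum of a sequence tending to zero in $Y$ and a sequence bounded in $C^\infty$. A sequence $F$ is \emph{tame at $\qs$} if $\theta F$ is tame for all smooth $\theta$ supported in some fixed neighbourhood of $\qs$. It is \emph{$\pm$-tame at $\qs$} if $\Pi^\pm(\theta F)$ is tame for all such $\theta$.
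\end{definition}

These properties are preserved by linear combinations with smooth coefficients. A sequence is tame at $\qs$ if and only if it is both $+$-tame and $-$-tame there. If $F$ is bounded in $Y$ and tame at $\qs$, then so is $\Pi^\pm F$, since $\theta\Pi^\pm F=\Pi^\pm(\theta F)+[\theta,\Pi^\pm]F$. A tame sequence has a subsequence that converges in $Y$ to a smooth function.

\section{Active and inactive lines}\label{sec:lines}

\subsection{Definition of active and inactive lines}

In this section $v=v_\nu$ is a sequence of \emph{finitely supported} functions on $\Lambda$. We drop the index $\nu$, write $g=(H-E)v$ and $f_j=V_jv$, and assume that
\begin{equation}\label{eq:seq}
\|g\|_*\to0,\qquad \sum_j\|f_j\|_Y\le1 .
\end{equation}
In particular $|f_j(y)|\le C\jap y$. All constants are independent of $\nu$.

\begin{definition}
The line $p_j=\qs$ is \emph{inactive} if $f_j(\cdot,n)$ is tame at $\qs$ for every $n$. Otherwise it is \emph{active}.
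\end{definition}

For each $j$, the active values $\qs$ form a closed subset of $\T$, which is empty if $V_j=0$. Now fix $j$ with $V_j\neq0$, and use the coordinates of the $j$th strip. Since $v$ is finitely supported, we have for all complex $q$
\begin{equation}\label{eq:ode}
(h_j(q)-E)\,v(q,\cdot)=\gamma(q,\cdot),\qquad \gamma=g-f_{j+1}-f_{j+2},
\end{equation}
and we may solve this equation with any left inverse. This freedom allows us to bypass each singularity on whichever side we like. For any function $u$, we write $u^>=\one_{n>L}\,u$ and $u^<=\one_{n<-L}\,u$.

\subsection{Lines that miss the Fermi curve}

\begin{proposition}\label{pr:miss}
A line that does not meet $\Sigma$ is inactive.
\end{proposition}

\begin{proof}
In a small disc about $\qs$, the inverse of $h_j(q)-E$ is holomorphic, except for a pole at $\qs$ if $\qs\in Z_j^b$. The pole is simple, because the eigenvalue is simple and not stationary. For $|n|\le L$, the kernel $G(q;n,n')$ is bounded by $Ce^{-c|n'|}$, multiplied by $|q-\qs|^{-1}$ if there is a pole. This follows from \eqref{eq:green} if $\tau(\qs)\ne0$, and from a Neumann series if $\tau(\qs)=0$.

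Apply $G$ to \eqref{eq:ode} and write $v(q,n)=F_g+F_f$, where $F_g$ is the contribution of $g$. The sum is entire, so on the real axis
\begin{equation}\label{eq:twosides}
\Pi^\pm(\theta v)=\Pi^\pm\big(\theta F_g(\cdot\pm i0)\big)+\Pi^\pm\big(\theta F_f(\cdot\pm i0)\big)
\end{equation}
for both choices of sign. We have $|f_l(q,n')|\le C(1+|n'|)e^{|n'||\im q|}$ for $l\neq j$. After shrinking the disc, it follows that $|F_f|\le C|\im q|^{-1}$. By Lemma~\ref{lem:indent}, the last term of \eqref{eq:twosides} is bounded in $C^\infty$.

The Fourier coefficients of $\theta G(\cdot\pm i0;n,n')$, and the function $\beta\theta G$ itself, are bounded by $Ce^{-c|n'|}$. Also $\sum_m|g(m,n')|\le\|g\|_*$. Hence $\theta F_g(\cdot\pm i0)$ has Fourier coefficients $O(\|g\|_*)$, and $\beta\theta F_g=O(\|g\|_*)$. Thus $\theta F_g(\cdot\pm i0)\to0$ in $Y$, and $v(\cdot,n)$ is tame at $\qs$.
\end{proof}

\subsection{Lines tangent to the Fermi curve}

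\begin{proposition}\label{pr:touch}
A line that touches $\Sigma$ is inactive.
\end{proposition}

\begin{proof}
Replacing $(\tau,\vartheta)$ by $(-\tau,\vartheta+\pi)$ if necessary, we may assume that $\kappa=0$ at $\qs$. Then $\kappa^2$ is a holomorphic function of $q$ near $\qs$. It is real for real $q$ and has a simple zero at $\qs$. In each of the two half-discs $\pm\im q>0$, choose the root with $\im\kappa>0$, and put $k_\pm=\vartheta\pm\kappa$. We have
\[
2|\kappa|\im\kappa\ge|\im\kappa^2|\ge c|\im q|,\qquad |\im\vartheta|\le C|\im q| .
\]
Since $\kappa$ is small, we can shrink the disc so that
\begin{equation}\label{eq:cone}
\im k_+\ge2|\im q|,\qquad \im k_-\le-2|\im q| .
\end{equation}
As $E$ is not a threshold, $\mathcal W\neq0$ near $(\qs,0)$. For $|n|\le L$, \eqref{eq:green} and \eqref{eq:ode} therefore give
\begin{equation}\label{eq:rep}
v(q,n)=a_n\widehat{\gamma^>}(q,k_-)+b_n\widehat{\gamma^<}(q,k_+)+\sum_{|n'|\le L}c_{nn'}\gamma(q,n'),
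\end{equation}
with coefficients that are bounded and holomorphic in $(q,\kappa)$. Split the right-hand side as $F_g+F_f$, as before. Then \eqref{eq:twosides} holds again.

On the supports of $f_{j+1}$ and $f_{j+2}$, the factor $e^{-ip\cdot y}$ equals $e^{-ikn'}$ and $e^{-i(q+k)n'}$ respectively, up to bounded factors. By \eqref{eq:cone}, these are bounded by $e^{-|n'||\im q|}$ in the first two terms of \eqref{eq:rep}. Hence $|F_f|\le C|\im q|^{-2}$ in both half-discs, and Lemma~\ref{lem:indent} applies.

It remains to show that $F_g(\cdot\pm i0)\to0$ locally in $L^2(d^{-1/2}\mathrm dq)$, that is, in $L^2(|\mathrm d\kappa|)$. The last sum in \eqref{eq:rep} contributes $O(\|g\|_*)$ uniformly. For the first term, fix $m$ and consider $\sum_{n'>L}g(m,n')e^{-ik_-n'}$. On one side of $\qs$, $k_-$ is real and $\mathrm dk_-/\mathrm d\kappa=-1+O(\kappa)$, so Plancherel's theorem applies. On the other side, $\kappa$ is imaginary, and Hilbert's inequality gives
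\[
\int_0^\infty\Big(\sum_{n'>0}|g(m,n')|e^{-xn'}\Big)^2\mathrm dx\le\pi\|g(m,\cdot)\|_{\ell^2}^2 .
\]
In both cases the $L^2(|\mathrm d\kappa|)$ norm is at most $C\|g(m,\cdot)\|_{\ell^2}$. Summing over $m$ gives $C\|g\|_*$. The second term of \eqref{eq:rep} is handled in the same way.
\end{proof}

\subsection{Lines that cross the Fermi curve}

We come to the central step.

\begin{proposition}[Locality principle]\label{pr:cross}
Suppose that the line $p_j=\qs$ is active and crosses $\Sigma$ at $p^\pm$. Then one of these two points, say $p$, lies on an active line $p_l=\mathrm{const}$ with $l\ne j$ and
\[
|w_l(p)|\le\tfrac12|w_j(p)| .
\]
\end{proposition}

\begin{proof}
Assume that there is no such line. For $q$ near $\qs$, define four sequences
\[
A^{>}_\pm(q)=\widehat{\gamma^>}(p^\pm(q)),\qquad A^{<}_\pm(q)=\widehat{\gamma^<}(p^\pm(q)),
\]
and fix a sign $\varsigma$. We shall show that $v(\cdot,n)$ is $\varsigma$-tame at $\qs$ for $|n|\le L$. Since $\varsigma$ is arbitrary, this contradicts the activity of the line.

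\textbf{Step 1.} \emph{At least one of $A_+^>$, $A_+^<$ is $\varsigma$-tame at $\qs$, and so is at least one of $A_-^>$, $A_-^<$.}

Let $p(q)$ be either of $p^\pm(q)$, and let $p=p(\qs)$. The contributions of $g$ tend to zero in $L^2$, by \eqref{eq:trace}. Continue $p(q)=(q,k(q))$ to complex $q$. By \eqref{eq:w} and \eqref{eq:flow},
\begin{equation}\label{eq:slopes}
\frac{\mathrm dk}{\mathrm dq}=\frac{w_{j+1}}{w_j},\qquad \frac{\mathrm d(q+k)}{\mathrm dq}=-\frac{w_{j+2}}{w_j}.
\end{equation}
The transform of $f_{j+1}^>$ is $O(|\im k|^{-2})$ where $\im k<0$, and that of $f_{j+2}^>$ is $O(|\im(q+k)|^{-2})$ where $\im(q+k)<0$. For $f_{j+1}^<$ and $f_{j+2}^<$ the inequalities are reversed. So if $l\ne j$ and $w_l(p)\neq0$, the transforms of $f_l^>$ and $f_l^<$ along $\Sigma$ can be indented on opposite sides of the real $q$ axis. By Lemma~\ref{lem:indent}, one of them is $\varsigma$-tame. Which one it is depends only on $\varsigma$ and on the sign of the corresponding derivative in \eqref{eq:slopes}.

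If $w_{j+1}w_{j+2}<0$ at $p$, the two derivatives have the same sign. The same superscript then works for both strips, and the claim follows.

If $w_{j+1}w_{j+2}\ge0$ at $p$, label these two indices $l,l'$ so that $|w_l|\le|w_{l'}|$. By \eqref{eq:w},
\[
|w_j|=|w_l|+|w_{l'}|\ge2|w_l|,\qquad w_{l'}\ne0 .
\]
Choose the superscript for which the contribution of $f_{l'}$ is $\varsigma$-tame. By our assumption, the line $p_l=\mathrm{const}$ through $p$ is inactive. In the coordinates of the $l$th strip, $f_l^>$ and $f_l^<$ are the two projections $\Pi^\pm f_l$, up to bounded changes at finitely many sites. Hence both are tame at the value of $p_l$ in question. By the bound \eqref{eq:trace}, which covers the case $w_l(p)=0$, their restrictions to $\Sigma$ are tame at $\qs$. The claim follows in this case too.

\textbf{Step 2.} \emph{Any two such sequences determine $v$ in the strip.}

Let $\psi(q,\cdot)$ be the solution of $(h_j(q)-E)\psi=0$ that agrees with $v(q,\cdot)$ at $n=L$ and $n=L+1$. For $|n|\le L+1$, the difference $v-\psi$ is a combination, with smooth coefficients, of the $\gamma(q,n')$ with $|n'|\le L$. These are tame, because they involve only finitely many sites of the other two strips. With $k_\pm=\vartheta\pm\kappa$, write
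\[
\psi=\alpha^>_+e^{ik_+n}+\alpha^>_-e^{ik_-n}\quad(n\ge L),\qquad
\psi=\alpha^<_+e^{ik_+n}+\alpha^<_-e^{ik_-n}\quad(n\le-L).
\]
Summation by parts in \eqref{eq:ode} gives, up to sequences that are tame at $\qs$,
\[
A^>_\pm=\mp i\tau\sin\kappa\;\alpha^>_\pm,\qquad A^<_\pm=\pm i\tau\sin\kappa\;\alpha^<_\pm .
\]
By Step~1, one of $\alpha_+^>,\alpha_+^<$ and one of $\alpha_-^>,\alpha_-^<$ are $\varsigma$-tame.

Each of the four possible pairs is a system of linear coordinates on the two-dimensional space of solutions. To see this, suppose that both members of the pair vanish. If they have the same superscript, then $\psi$ vanishes on a half-line, and hence everywhere, by the three-term recursion. If the superscripts differ, conservation of current,
\[
|\alpha_+^>|^2-|\alpha_-^>|^2=|\alpha_+^<|^2-|\alpha_-^<|^2,
\]
forces the other two coefficients to vanish as well. Consequently $\psi(q,n)$ is a combination of the chosen pair with smooth coefficients. Thus $\psi(\cdot,n)$, and with it $v(\cdot,n)$, is $\varsigma$-tame at $\qs$ for $|n|\le L$.
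\end{proof}

\section{The estimate at real energy}\label{sec:est}

\begin{proposition}\label{pr:none}
Under the assumption \eqref{eq:seq}, no line is active.
\end{proposition}

\begin{proof}
Suppose otherwise. By Propositions~\ref{pr:miss} and~\ref{pr:touch}, every active line crosses $\Sigma$ transversally. The active values form compact sets, on which the functions $\lambda_j$ of \eqref{eq:lambda} are continuous and positive. Choose an active line for which $\lambda_j(\qs)$ is smallest, among all three families. Since $|w_j|=\lambda_j(\qs)$ at \emph{both} crossing points, Proposition~\ref{pr:cross} gives an active line with $\lambda_l\le\lambda_j(\qs)/2$. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:est}
Suppose that $E$ is neither a threshold nor an eigenvalue of $H$. Then there is a constant $C$ such that every finitely supported $v$ satisfies
\begin{equation}\label{eq:est}
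\sum_j\|V_jv\|_Y+\sup_y\jap y^{-1}|v(y)|\le C\|(H-E)v\|_* .
\end{equation}
\end{theorem}

\begin{proof}
We have $v=R_0(g-\sum_jf_j)$, which is \eqref{eq:double}. By \eqref{eq:free}, it is enough to bound the first term of \eqref{eq:est}. If this is impossible, there is a sequence satisfying \eqref{eq:seq} with $\sum_j\|f_j\|_Y=1$. By Proposition~\ref{pr:none} and a partition of unity, each $f_j$ is tame. Along a subsequence, $f_j\to f_j^\infty$ in $Y$, where the $f_j^\infty$ are rapidly decreasing and not all zero.

The function $\hat g-\sum_j\hat f_j=(\omega-E)\hat v$ vanishes on $\Sigma$. By \eqref{eq:trace}, so does $\sum_j\widehat{f_j^\infty}$. Hence $\hat u=-\sum_j\widehat{f_j^\infty}/(\omega-E)$ is smooth, and $u=-R_0\sum_jf_j^\infty$ is rapidly decreasing. By \eqref{eq:free}, $v\to u$ pointwise. Therefore $V_ju=f_j^\infty$, so $u\ne0$ and $Hu=Eu$. This contradicts the hypothesis.
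\end{proof}

\section{From the estimate to asymptotic completeness}\label{sec:ac}

\subsection{Resolvent bounds}

A function of $p_j$ will also denote the corresponding Fourier multiplier. It commutes with $r_j$, $V_j$ and $H_j$.

\begin{proposition}\label{pr:res}
Let $E$ be as in Theorem~\ref{th:est}, and let $\rho_j\in C^\infty(\T)$ vanish near $Z_j(E)$. If $B=\jap y^{-3}$ or $B=\rho_j(p_j)V_j$, then
\begin{equation}\label{eq:res}
\sup_{0<\epsilon<1}\ \epsilon\,\|B(H-E-i\epsilon)^{-1}\|^2<\infty .
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider small $\epsilon$. Let $u=(H-E-i\epsilon)^{-1}\varphi$ with $\|\varphi\|=1$, so that $\|u\|\le\epsilon^{-1}$ and $\|(H-E)u\|\le1$. Let $\chi$ be a smooth compactly supported function of $r=(r_1,r_2,r_3)$, equal to $1$ for $|r|\le1$, and put $v=\chi(\epsilon r)u$. The commutator of $H$ with $\chi(\epsilon r)$ has norm $O(\epsilon)$, so $\|(H-E)v\|\le C$. The support of $(H-E)v$ meets $O(\epsilon^{-1})$ lines $r_l=a$. Hence $\|(H-E)v\|_*\le C\epsilon^{-1/2}$, and \eqref{eq:est} gives $\|Bv\|\le C\epsilon^{-1/2}$.

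It remains to estimate $B(u-v)$. For $B=\jap y^{-3}$, its norm is $O(\epsilon^2)$. For $B=\rho_jV_j$, let $\chi_0$ be a smooth cut-off equal to $1$ near $0$ and supported in $[-\frac14,\frac14]$. Put $u'=\chi_0(\epsilon r_j)(u-v)$. For small $\epsilon$, we have $Bu'=B(u-v)$, and $u'$ vanishes on the other two strips. The same commutator bound now gives $\|(H_j-E-i\epsilon)u'\|\le C$.

For $q\in\supp\rho_j$, the energy $E$ is neither a band edge nor an eigenvalue. By \eqref{eq:green} inside the band, and trivially outside it, $V_j(h_j(q)-E-i\epsilon)^{-1}V_j$ is bounded uniformly in $q$ and $\epsilon$. Taking imaginary parts gives $\|B(H_j-E-i\epsilon)^{-1}\|\le C\epsilon^{-1/2}$. Thus $\|Bu'\|\le C\epsilon^{-1/2}$.
\end{proof}

Take $B=\jap y^{-3}$, and consider the spectral measure of the unit vector at any site. By \eqref{eq:res}, its Poisson integral stays bounded as $\epsilon\to0$ at every $E$ outside a countable set. By the theorem of de la Vall\'ee Poussin, the singular part of the measure is carried by that countable set. Hence \emph{$H$ has no singular continuous spectrum}.

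We shall also use Kato's criterion \cite{Ka}, \cite[Thm~XIII.30]{RS}. If the bound \eqref{eq:res} is uniform for $E$ in a compact set $S$, then
\begin{equation}\label{eq:kato}
\int_\R\|Be^{-itH}\psi\|^2\dd t<\infty\qquad\text{for all }\psi\in\Ran\one_S(H).
\end{equation}

\subsection{Decomposition into channels}

Fix $E_0\notin\mathcal T$. Choose $\theta_j\in C^\infty(\T)$ equal to $1$ near $Z_j(E_0)$ and supported close to this set. Choose $\rho_j\in C^\infty(\T)$ vanishing near $Z_j(E_0)$ and equal to $1$ on $\supp(1-\theta_j)$. If the supports of the $\theta_j$ and an open interval $I\ni E_0$ are small enough, then:
\begin{itemize}
\item[(i)] $\bar I$ contains no critical value of $\omega$, and $\rho_j$ vanishes near $Z_j(E)$ for all $E\in\bar I$;
\item[(ii)] the sets $N_j=\{p:\omega(p)\in\bar I,\ p_j\in\supp\theta_j\}$ are pairwise disjoint, and $\tau\ne0$ on $\supp\theta_j$;
\item[(iii)] for $q\in\supp\theta_j$, any eigenvalue of $h_j(q)$ in $\bar I$ stays away from the band and has a derivative bounded away from zero.
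\end{itemize}
For (ii), recall that at most one $w_j$ vanishes at a point of $\Sigma$. Note also that $w_l(p)\neq0$ whenever $\omega(p)\in\bar I$ and $\rho_l(p_l)=1$, by (i). This applies in particular on $N_j$, for $l\ne j$.

Proposition~\ref{pr:res} applies to all but countably many $E\in I$, and the supremum in \eqref{eq:res} is lower semicontinuous in $E$. Hence the vectors $\psi\in\Ran\one_S(H)$, where $S\subset I$ is a compact set on which the bounds are uniform, are dense in $\one_I(H)\mathcal H_{\rm ac}(H)$. Fix such a vector and put $\psi_t=e^{-itH}\psi$. By \eqref{eq:kato},
\begin{equation}\label{eq:b}
b(t):=\|\jap y^{-3}\psi_t\|+\sum_l\|\rho_lV_l\psi_t\|\quad\text{belongs to }L^2(\R).
\end{equation}
Since $b$ is uniformly continuous, $b(t)\to0$ as $t\to\pm\infty$. The same holds with $\psi$ replaced by $H^N\psi$. Take a real $\chi\in C_c^\infty(I)$ equal to $1$ on $S$, and define
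\[
J_0=\Big(1-\sum_j\theta_j(p_j)\Big)\chi(H_0),\qquad J_j=\theta_j(p_j)\chi(H_j).
\]

\begin{lemma}\label{lem:part}
As $t\to\pm\infty$, we have $\psi_t-\sum_{a=0}^3J_a\psi_t\to0$.
\end{lemma}

\begin{proof}
The operator $\chi(H)-\chi(H_0)-\sum_j(\chi(H_j)-\chi(H_0))$ is compact. Indeed, when $\chi$ is replaced by a polynomial, every remaining term contains two different potentials and has finite rank. Since $\psi_t=\chi(H)\psi_t$ tends weakly to zero, it is enough to show that
\[
(1-\theta_j)(\chi(H_j)-\chi(H_0))\psi_t\to0 .
\]
Again we may replace $\chi$ by a polynomial. The difference is then a combination of terms $H_0^MV_jH_j^N$. The operator $V_j(H_j^N-H^N)$ has finite rank, and $\rho_jV_jH^N\psi_t\to0$. As $1-\theta_j=(1-\theta_j)\rho_j$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:ds}
For $a=0,1,2,3$, the limits of $e^{itH_a}J_a\psi_t$ as $t\to\pm\infty$ exist.
\end{lemma}

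\begin{proof}
Let $\|\phi\|=1$ and $\Phi_t=e^{-itH_a}J_a\phi$. The derivative of $\langle\phi,e^{itH_a}J_a\psi_t\rangle$ has modulus at most $\sum_{l\ne a}|\langle\Phi_t,V_l\psi_t\rangle|$, where $l$ runs over $1,2,3$. By \eqref{eq:b} and the Cauchy criterion, it is enough to prove that
\begin{equation}\label{eq:goal}
|\langle\Phi_t,V_l\psi_t\rangle|\le b(t)\,b_\phi(t),\qquad\text{with }\|b_\phi\|_{L^2(\R)}\le C .
\end{equation}
We use the following free estimate. If $\hat\varphi$ is supported where $|w_l|\ge c>0$, then
\begin{equation}\label{eq:flux}
\int_\R\|\one_{|r_l|\le L}\,e^{-itH_0}\varphi\|^2\dd t\le C\|\varphi\|^2 .
\end{equation}
It follows by taking $\omega$ as the variable in place of $k$ on each of the two monotone branches, and applying Plancherel's theorem in $t$ and $m$.

\emph{The case $a=0$.} By (ii), we have $\rho_l=1$, and so $w_l\neq0$, on the support of the symbol of $J_0$. Hence $\langle\Phi_t,V_l\psi_t\rangle=\langle\Phi_t,\rho_lV_l\psi_t\rangle$, and \eqref{eq:flux} gives \eqref{eq:goal}.

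\emph{The case $a=j\neq0$.} Expand $J_j\phi$ in eigenfunctions of the $h_j(q)$. The continuous part of $\Phi_t$ has the form
\[
\int_{N_j}A(p)e^{-it\omega(p)}\Psi_p(y)\dd p,\qquad \|A\|_{L^2}\le C .
\]
The scattering solutions $\Psi_p$ are uniformly bounded. On each half-plane $\pm r_j>L$, they are combinations of the two plane waves with the same $q$ and the same energy, with coefficients of modulus at most $1$. The reflection $k\mapsto2\vartheta-k$ preserves $N_j$ and the measure. Therefore
\[
\Phi_t=\one_{r_j>L}\,e^{-itH_0}\varphi_1+\one_{r_j<-L}\,e^{-itH_0}\varphi_2+\Phi'_t ,
\]
where $\hat\varphi_1$ and $\hat\varphi_2$ are supported in $N_j$ and have bounded norms. The remainder $\Phi_t'$ consists of the continuous part restricted to the $j$th strip and of the bound-pair part.

For the first term, we have $\varphi_1=\rho_l\varphi_1$, and
\[
\rho_l\one_{r_j>L}V_l\psi_t=\one_{r_j>L}\,\rho_lV_l\psi_t+[\rho_l,\one_{r_j>L}]V_l\psi_t .
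\]
The matrix of $[\rho_l,\one_{r_j>L}]V_l$ is rapidly decreasing in both variables. So the right-hand side is supported in the $l$th strip and has norm at most $Cb(t)$, and \eqref{eq:flux} applies. The second term is treated in the same way.

Finally, Plancherel's theorem in $t$ gives, at every site,
\[
\int_\R|\Phi'_t(y)|^2\dd t\le Ce^{-c|r_j|}.
\]
For the continuous part we use that $\int_\Sigma\mathrm ds$ is bounded for energies in $\bar I$. For the bound-pair part we use (iii), which also makes the exponential decay of the eigenvectors uniform. On the $l$th strip, $\jap y\le C(1+|r_j|)$. Hence $\|\jap y^3V_l\Phi_t'\|$ is bounded in $L^2(\R)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The absence of singular continuous spectrum was proved above. By Lemmas~\ref{lem:part} and~\ref{lem:ds}, there are $\phi_a\in\overline{\Ran J_a}$ such that
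\[
\psi_t-\sum_{a=0}^3e^{-itH_a}\phi_a\to0\qquad\text{as }t\to+\infty .
\]
For $j\ne0$, the bound-pair part of $\phi_j$ belongs to $\mathcal B_j$, by (iii). The rest of $\phi_j$ is asymptotic to a free wave. This follows from the Kato--Rosenblum theorem \cite[Thm~XI.8]{RS} in each fibre, where $V_j$ has finite rank, and from dominated convergence. Hence $\psi\in\bigoplus_a\Ran\Omega_a^+$.

This subspace is closed, so it contains $\one_I(H)\mathcal H_{\rm ac}(H)$. Countably many such intervals $I$ cover $\R\setminus\mathcal T$, and $\mathcal T$ is countable, so it contains $\mathcal H_{\rm ac}(H)$. The argument for $t\to-\infty$ is identical.
\end{proof}

\section{Two illustrative examples}\label{sec:ex}

\begin{example}[Hubbard model with unequal masses]\label{ex:hub}
Take $t_2=1$ and $t_1=t_3=\delta\le1/5$, and let particle $2$ interact with each of the others through an on-site potential of strength $U$. On the Fermi curve $E=0$ we have $|\cos(p_2+K/3)|\le2\delta$. The speed of particle $2$ is then at least $\sqrt{1-4\delta^2}$, which exceeds the maximal speed $\delta$ of the other two.

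A classical particle $2$ that starts between the others, and is reflected at each collision, therefore never escapes. So there is no bound on the number of collisions. Moreover, the reflection probability tends to $1$ as $|U|\to\infty$. Nevertheless, Theorem~\ref{th:main} shows that for every finite $U$, each state in the continuous subspace ends as three free particles or as a bound pair and a free particle. Restricting to functions antisymmetric in $y_1,y_3$ gives the same conclusion for two heavy fermions and one light particle.
\end{example}

\begin{example}[Three magnons]
Consider the spin-$\frac12$ chain
\[
\sum_{y\in\Z}\big(S^x_yS^x_{y+1}+S^y_yS^y_{y+1}\big)+\sum_{n=1}^L\Delta_n\sum_{y\in\Z}\big(S^z_yS^z_{y+n}-\tfrac14\big),\qquad \Delta_n\in\R,
\]
in the representation built on the state with all spins up. For $L=1$ it is the XXZ chain, but for $L\ge2$ no Bethe ansatz is available in general.

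A state with three reversed spins is a function of $y_1<y_2<y_3$, which we extend antisymmetrically to $\Z^3$. Up to a constant, the Hamiltonian becomes $\mathsf H$ with $t_j=1$ and $V_j(n)=\Delta_{|n|}$ for $1\le|n|\le L$, and zero otherwise. Permutations commute with $H$ and permute the pair channels, so Theorem~\ref{th:main} restricts to antisymmetric functions. Hence, for all couplings and every total momentum, the three-magnon sector is spanned by three-magnon bound states, by scattering states of a bound pair and a magnon, and by scattering states of three magnons.
\end{example}

\section{Conclusion}

We have proved asymptotic completeness, and the absence of singular continuous spectrum, for three particles on $\Z$ with arbitrary masses and finite-range pair potentials. Indentation reduced the problem to the crossings of three families of lines with the Fermi curve. At these crossings, the identity $w_1+w_2+w_3=0$ produced a descent in the relative velocity, which leaves no room for a singular line.

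Nearest-neighbour hopping entered this descent twice. It makes the two-body equation a three-term recursion, so that no finite potential is perfectly reflecting. It also makes $|w_j|$ invariant under a collision. We make no claim for hopping of longer range, for potentials of infinite range, or for four or more particles. In the last case, bound pairs take part in the collisions, and their dispersion relations are in general not cosines.

\end{document}
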